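\documentclass[11pt,a4paper,leqno]{article}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand\C{\mathbb C}
\newcommand\B{\mathbb B}
\newcommand\D{\mathbb D}
\newcommand\al{\alpha}
\newcommand\la{\lambda}
\newcommand\si{\sigma}
\newcommand\vep{\varepsilon}
\newcommand\vfi{\varphi}
\newcommand\vt{\vartheta}
\newcommand\w{\omega}
\newcommand\mc{\mathcal}
\newcommand\Vol{\operatorname{Vol}}
\newcommand\vol{\operatorname{vol}}
\newcommand\diam{\operatorname{diam}}
\newcommand\dv{\operatorname{div}}
\newcommand\demo{\noindent Proof: }
\newcommand\fin{\hfill$\blacktriangleright$\par\medskip}
\numberwithin{equation}{section}
\title{The minimum principle for plurisubharmonic functions\\ at the critical exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
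\maketitle

\noindent{\bf Abstract:} We prove that Zeriahi's minimum principle for quasi-plurisubharmonic functions holds on every compact K\"ahler manifold with constant equal to the maximal Lelong number. This answers his question on Hausdorff contents and capacity. The result extends to all big classes, and we characterize those for which the constant is optimal. We also find the exact order of magnitude of the exceptional set in the three-circle minimum principle.

\medskip
\noindent{\bf Mathematics subject classification:} 31C10, 32U05, 32U20, 32U25, 32Q15.

\section{Introduction}

A holomorphic function of one variable with controlled growth cannot be much smaller than its maximum, except on a few small discs around its zeros. This minimum modulus principle rests on the lemma of Cartan and Boutroux. In $n$ variables the zeros fill a hypersurface. It is then natural to measure the lemniscates $\{u<-t\}$ of a plurisubharmonic (psh) function by the Hausdorff content $h^p$ of dimension
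$$p=2n-2+\al,\qquad 0<\al\le 2.$$

Zeriahi \cite{Z} proved that if $u$ ranges over a compact class whose Lelong numbers on a compact set $K$ are at most $\vt$, then
\begin{equation}\label{old}
h^p(K\cap\{u<-t\})\le \frac{C_\nu}{\al}\,e^{-\al t/\nu}\qquad\text{for every }\nu>\vt .
\end{equation}
He deduced a three-circle minimum principle in the ball \cite[Theorem 6.3]{Z} and proved a version on compact K\"ahler manifolds \cite[Theorems 7.1 and 7.2]{Z}. His paper ends by asking whether the latter holds at the critical exponent.

The critical exponent was known to be admissible for the Lelong class when $\al=2$ \cite{BJZ}, and for logarithmic potentials \cite[Theorem 4.2]{Z}. The Remez type inequalities of \cite{Br,BB} do not identify the best exponent. For $\al=2$, the theorems of Skoda \cite{S} and Demailly--Koll\'ar \cite{DK} give every exponent strictly below the integrability threshold. The recent endpoint estimate of \cite{DWZ} concerns Cegrell's class, which excludes logarithmic poles along hypersurfaces. To our knowledge Zeriahi's question has remained open.

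We answer it affirmatively. If $\vt$ is the maximal Lelong number of $(X,\w)$, then
$$h^p(\{\vfi<\sup_X\vfi-t\})\le Ce^{-\al t/\vt}$$
for all $\w$-psh functions $\vfi$, with $C$ independent of $\al$ (Theorem \ref{main}). In the ball one can go beyond the critical exponent. With the constant $\nu(\si,\tau)$ of \cite{Z}, the largest possible content in the three-circle principle is comparable to
$$(1+\al t)^{1-n}\,e^{-\al t/\nu(\si,\tau)},$$
uniformly in $t\ge0$ and $0<\al\le2$ (Theorem \ref{three}).

In the ball we combine the method of excluding balls, as used in \cite{Z}, with a Schwarz lemma at two points. On a manifold, a theorem of Guan and Zhou \cite{GZh} shows that the only difficulty comes from currents having the maximal Lelong number along a hypersurface $D$. We show that the cohomology class is then essentially a multiple of that of $D$. In that class, a large lemniscate must be exponentially close to a deformation of $D$, and the maximum principle on the complement of this deformation gives the estimate.

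\section{Projective masses and excluding balls}

Throughout, $p=2n-2+\al$, and $h^p(E)$ is the infimum of $\sum r_j^p$ over all countable coverings of $E$ by balls of radii $r_j$. The constants $C,c>0$ never depend on $\al$ or $t$. We use $dd^c=(i/\pi)\partial\bar\partial$. Standard facts on currents and $L^2$ estimates can be found in \cite{De}.

For $u$ psh, let $u_\rho(x)$ be its mean over the sphere $\partial\B(x,\rho)$. Normalize its Riesz measure $\mu_u$ so that the projective mass is $\vt_u(x,s)=s^{2-2n}\mu_u(\B(x,s))$. This is nondecreasing in $s$, it tends to the Lelong number $\vt_u(x)$ as $s\to0$, and
\begin{equation}\label{jensen}
u_\rho(x)-u(x)=\int_0^\rho\vt_u(x,s)\,\frac{ds}{s}.
\end{equation}
We write $F^\rho$ for the $\rho$-neighbourhood of a set $F$.

Let $\mc U\subset PSH(\Omega)$ be relatively compact in $L^1_{loc}$ and let $K\subset\Omega$ be compact. There are $C$ and $0<\rho_0<1$ such that for $u\in\mc U$, $x\in K$, $F\subset K$ and $\rho\le\rho_0$,
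\begin{equation}\label{std}
\mu_u(F^\rho)\le C(\diam F+\rho)^{2n-2},\qquad \sup_{\B(x,\rho)}u\le u_\rho(x)+C.
\end{equation}
The first bound follows from the monotonicity of $\vt_u(x,\cdot)$. For the second, $M(\rho)=\sup_{\B(x,\rho)}u$ is convex in $\log\rho$, so $M(\rho)-M(\rho/2)\le C$. Harnack's inequality then gives $M(\rho)-u_\rho(x)\le C_n(M(\rho)-M(\rho/2))$.

The following is the excluding balls argument of \cite{Z}, with a free parameter $a$.

\begin{lem}\label{excl}
Let $F$ be bounded, let $u$ be psh near $\overline{F^\rho}$, and suppose that $u<u_\rho-a$ on $F$, where $a>0$. Then $F$ is covered by balls of radii $r_j\le5\rho$ with
$$\sum r_j^p\le 5^{2n}(a\al)^{-1}\rho^\al\mu_u(F^\rho).$$
\end{lem}
\demo By (\ref{jensen}), each $x\in F$ admits $s\le\rho$ with $\vt_u(x,s)>a\al(s/\rho)^\al$. This means that $s^p<(a\al)^{-1}\rho^\al\mu_u(\B(x,s))$. Choose disjoint balls among these whose fivefold dilates cover $F$, and add the inequalities. \fin

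For lemniscates, a volume estimate implies all the content estimates without loss.

\begin{lem}\label{transfer}
Let $\mc U$ and $K$ be as above, and let $U$ be a neighbourhood of $K$. Suppose that $\Vol(U\cap\{u<-t\})\le Ce^{-2t/\nu}$ for all $u\in\mc U$ and $t\ge0$. Then
\begin{equation}\label{mp}
h^p(K\cap\{u<-t\})\le C'e^{-\al t/\nu},\qquad u\in\mc U,\ t\ge0,\ 0<\al\le2 .
\end{equation}
\end{lem}
\demo We may assume $K^{\rho_0}\subset U\Subset\Omega$. Put $\rho=\rho_0e^{-t/\nu}$ and $G=\{x\in K:u_\rho(x)<-t\}$. By (\ref{std}), $u<-t+C$ on $G^\rho$, so $\Vol(G^\rho)\le C\rho^2$. A maximal $2\rho$-separated subset of $G$ therefore has at most $C\rho^{2-2n}$ points, and $h^p(G)\le C\rho^\al$.

Lemma \ref{excl} with $a=1/\al$ gives the same bound for $(K\setminus G)\cap\{u<-t-1/\al\}$. Shifting $t$ by $1/\al$ costs a factor $e^{1/\nu}$. For $t\le1/\al$ we use $h^p(K)\le C$. \fin

In the opposite direction, a measurable set $E\subset\{|z_1-a|<\rho\}$ satisfies
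\begin{equation}\label{lower}
h^p(E)\ge c_n\rho^{\al-2}\Vol(E).
\end{equation}
Indeed, it meets a ball of radius $s$ in volume at most $Cs^{2n-2}\min(s,\rho)^2\le Cs^p\rho^{2-\al}$.

We shall use two known results on integrability.

\begin{itemize}
\item[(S)] If $\vt_u(x)\le1$, then $e^{-2u}$ is integrable near $x$, unless $\{\vt_u\ge1\}$ is a germ of smooth hypersurface at $x$. This is due to Skoda \cite{S} when $\vt_u(x)<1$, and to Guan and Zhou \cite{GZh} when $\vt_u(x)=1$.
\item[(DK)] If $u$ is psh and $e^{-u}$ is integrable near a compact set $K$, there are $\vep>0$ and a neighbourhood $U$ of $K$ such that $\int_Ue^{-(1+\vep)v}$ is bounded for psh $v$ close to $u$ in $L^1_{loc}$. This combines Berndtsson's openness theorem \cite{Be} with \cite[Theorem 0.2]{DK}.
\end{itemize}

With Chebyshev's inequality and Lemma \ref{transfer}, they give the following at once.

\begin{cor}\label{noncrit}
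Let $\mc U$ be a compact class with maximal Lelong number $\vt>0$ on $K$. Suppose that no $u\in\mc U$ has Lelong number $\vt$ along a germ of hypersurface at a point of $K$. Then (\ref{mp}) holds with some $\nu<\vt$.
\end{cor}

\noindent{\bf Remarks:} 1) For a general compact class, (\ref{old}) fails at $\nu=\vt$. The single function $\log|z_1|-\sqrt{-\log|z_1|}$ has $\vt=1$, and its lemniscates are tubes of radius comparable to $e^{-t+\sqrt t}$.

2) A logarithmic potential $V$ in the sense of \cite{Z} satisfies $\vt_V(x,s)\le1$ and $V_\rho\ge\log\rho$. Take $a=1/\al$ and $\rho=e^a\vep$ in Lemma \ref{excl}, or use a single ball if $\rho\ge R$. This gives $h^p(\B_R\cap\{V<\log\vep\})\le e\,10^{2n}R^{2n-2}\vep^\al$, without the factor $1/\al$ of \cite[Theorem 4.2]{Z}.

3) The statements of \cite{Z} also bound the radii of the excluded balls. Taking $a=1$ instead of $a=1/\al$ in our proofs gives all our upper bounds in that form, with radii $O(e^{-t/\nu})$ and the factor $1/\al$ of \cite{Z}.

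\section{The sharp three-circle minimum principle}

Let $d$ be the pseudo-hyperbolic distance on the unit ball $\B$, given by
$$1-d(z,w)^2=\frac{(1-|z|^2)(1-|w|^2)}{|1-\langle z,w\rangle|^2}.$$
We use the same notation on the unit disc $\D$. Holomorphic maps decrease $d$, and $d$ is comparable to the euclidean distance on compact sets.

The next lemma says that a function cannot be almost extremal at two distant points. The use of a disc through both points is suggested by Coman's work on the Green function with two poles \cite{Co}.

\begin{lem}\label{two}
Let $0<r<1$ and let $u\le0$ be psh on $\B$ with $u(0)\ge\log r$. Let $x,y\in\overline\B_r$, $0<\rho\le1-r$ and $t\ge0$. If $u\le-t$ on $\B(x,\rho)\cup\B(y,\rho)$, then
$$t\,(1+c|x-y|^2)\le\log(1/\rho)+C,$$
where $c,C$ depend only on $n$ and $r$.
\end{lem}
\demo We have $u\le -t$ on the closed $d$-balls about $x$ and $y$ of radius $\rho'=c_0\rho$, where $c_0=c_0(r)\le r^2$. Assume $|y|\le|x|$. The maximum principle gives
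$$u\le t\,\frac{\log\max(d(\cdot,x),\rho')}{\log(1/\rho')}.$$
If $|x|\le r^2$, evaluation at $0$ yields $2t\le\log(1/\rho')$, which suffices. So assume $|x|=\la^2$ with $r\le\la\le\sqrt r$.

Apply an automorphism sending $x$ to $0$ and $0$ to $\la^2e_1$. Let $w$ be the image of $y$, so that $|w|\ge c|x-y|$. The inequality $d(\la^2e_1,w)\le\la^2$ reads
$$2\la^2\operatorname{Re}w_1\ge|w|^2+\la^4|w_1|^2 .$$
Hence, for $0<b<1$,
\begin{equation}\label{kb}
b^2-|w|^2-|b-\la w_1|^2\ge(b/\la-1)|w|^2-\la^2(1-b\la)|w_1|^2\ge k(b)|w|^2,
\end{equation}
where $k(b)=b/\la+b\la^3-1-\la^2$. At $b=2\la/(1+\la^2)$ we find $k(b)=(1-\la^2)^2/(1+\la^2)>0$.

Put $q=\la-\vep|w|^2$ and $b=(\la+q)/(1+\la q)$, so that $d(\la,b)=q$. If $\vep=\vep(r)$ is small, then $q\ge r/2$ and $k(b)\ge k_0:=(1-r)^2/4$. By (\ref{kb}), $w/b\in\B$ and
$$1-d(w/b,\la e_1)^2=(1-\la^2)\frac{b^2-|w|^2}{|b-\la w_1|^2}\ge(1-\la^2)(1+k_0|w|^2/4).$$
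Thus $d(w/b,\la e_1)\le q$, provided that $8\vep\le(1-r)k_0$. There is then a holomorphic map $g:\D\to\B$ with $g(\la)=\la e_1$ and $g(b)=w/b$. The disc $f(\zeta)=\zeta g(\zeta)$ satisfies
$$f(0)=0,\qquad f(b)=w,\qquad f(\la)=\la^2e_1 .$$

Let $\Pi(\zeta)=\zeta(\zeta-b)/(1-b\zeta)$ and $\rho''=r\rho'/2$. One of the two factors in $|\Pi(\zeta)|=d(\zeta,0)\,d(\zeta,b)$ is at least $b/2\ge r/2$. So, in the new coordinates, $u\circ f\le-t$ on $\{|\Pi|\le\rho''\}$. Moreover $\rho''\le|\Pi(\la)|=\la q\le re^{-\vep|w|^2}$. The maximum principle gives
$$\log r\le u(f(\la))\le t\,\frac{\log|\Pi(\la)|}{\log(1/\rho'')}\le t\,\frac{\log r-\vep|w|^2}{\log(1/\rho'')},$$
which is the required inequality. \fin

For $0\le\si<1$ and $0<\tau<1$, set
$$\nu(\si,\tau)=\Bigl(\log\frac{1+\si\tau}{\si+\tau}\Bigr)^{-1},\qquad
\mc U_\si=\{u\in PSH(\B):u\le0,\ \max_{|z|\le\si}u\ge-1\}.$$

\begin{thm}\label{three}
Let $\nu=\nu(\si,\tau)$. There are $c,C>0$, depending only on $n,\si,\tau$, such that for all $t\ge0$ and $0<\al\le2$,
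$$\frac{c\,e^{-\al t/\nu}}{(1+\al t)^{n-1}}\le\sup_{u\in\mc U_\si}h^{2n-2+\al}(\B_\tau\cap\{u<-t\})\le\frac{C\,e^{-\al t/\nu}}{(1+\al t)^{n-1}}.$$
In particular, let $V$ be psh and bounded above on $\B_R$, and let $0<\eta\le1$. Then
$$V\ge\sup_{\B_R}V-\nu\log(1/\eta)\Bigl(\sup_{\B_R}V-\max_{|z|\le\si R}V\Bigr)$$
on $\B_{\tau R}$, outside a set of content at most $CR^p\eta^\al(1+\al\log(1/\eta))^{1-n}$.
\end{thm}
\demo Let $u\in\mc U_\si$, and choose $|z_0|\le\si$ with $u(z_0)\ge-1$. The involution of $\B$ exchanging $z_0$ and $0$ is uniformly Lipschitz. It maps $\B_\tau$ into $\B_r$, where $r=(\si+\tau)/(1+\si\tau)=e^{-1/\nu}$. After composing with it and dividing by $\nu$, it remains to prove
\begin{equation}\label{red}
h^p(\overline\B_r\cap\{u<-t\})\le C(1+\al t)^{1-n}e^{-\al t}
\end{equation}
for the relatively compact class defined by $u\le0$ and $u(0)\ge\log r$.

For integers $k\ge0$ and a constant $A$ to be chosen, put
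$$\rho_k=\rho_0e^{-t-k/\al},\qquad F_k=\{x\in\overline\B_r:u_{\rho_k}(x)<-t-A\}.$$
If $x,y\in F_k$, then (\ref{std}) and Lemma \ref{two} give
$$(t+A-C_1)(1+c|x-y|^2)\le t+k/\al+C_2 .$$
With $A=C_1+C_2+1$ this implies $1+ct|x-y|^2\le k/\al$. Hence $F_0=\emptyset$ and $(\diam F_k)^2\le Ck/(1+\al t)$. Also $\rho_k^2\le e^{-2t}\le1/(1+\al t)$.

A point $x\in\overline\B_r$ with $u(x)<-t-A-1/\al$ lies in $F_{k+1}\setminus F_k$ for some $k\ge0$, and then $u(x)<u_{\rho_k}(x)-1/\al$. By Lemma \ref{excl} and (\ref{std}), the set of these points has content at most
$$C\sum_{k\ge0}\rho_k^\al\,(\diam F_{k+1}+\rho_k)^{2n-2}\le\frac{Ce^{-\al t}}{(1+\al t)^{n-1}}\sum_{k\ge0}(k+1)^{n-1}e^{-k}.$$
The shift by $A+1/\al$ changes $\al t$ by a bounded amount, and (\ref{red}) is trivial when $\al t$ is bounded. This proves the upper bound.

For the lower bound, put $\ell=\tau/(2+2\al t)$, $a=\tau-\ell$ and $\nu_a=\nu(\si,a)$. Take
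$$u(z)=\nu_a\log\Bigl|\frac{z_1-a}{1-az_1}\Bigr|.$$
Since $u(-\si e_1)=-1$, we have $u\in\mc U_\si$. The set $\B_\tau\cap\{u<-t\}$ contains
$$\{|z_1-a|<\rho,\ |z_2|^2+\dots+|z_n|^2<\tau\ell/2\},\qquad\rho=\min\bigl(\ell/2,(1-\tau)e^{-t/\nu_a}\bigr).$$
By (\ref{lower}) its content is at least $c\ell^{n-1}\rho^\al$. Finally $1/\nu_a\le1/\nu+C\ell$, $\al t\ell\le1$ and $\ell\ge ce^{-t/\nu}$. Therefore $\rho^\al\ge ce^{-\al t/\nu}$. \fin

\section{Maximal Lelong numbers along a hypersurface}

From now on $(X,\beta)$ is a compact connected K\"ahler manifold of dimension $n$. A real $(1,1)$-class is big if it contains a current $\ge c\beta$ for some $c>0$. We recall two results of Boucksom.

\begin{itemize}
\item[(B1)] The volume $\vol(\gamma)$ of a pseudoeffective class is the supremum of $\int T_{ac}^n$ over its positive currents $T$. It is homogeneous of degree $n$, positive on big classes, and nondecreasing for the pseudoeffective order. If $\gamma$ is big, then on suitable modifications of $X$ it is the sum of an effective real divisor and a K\"ahler class of volume arbitrarily close to $\vol(\gamma)$ \cite{Bo1}.
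\item[(B2)] Every pseudoeffective class can be written $Z+\{N\}$. Here $N$ is an effective real divisor, and it is the only positive current in its class. For every $\vep>0$, the class $Z$ contains a current $\ge-\vep\beta$ which is smooth outside an analytic set of codimension at least $2$ \cite{Bo2}.
\end{itemize}

We also need Demailly's mass concentration \cite[\S6]{De93}, in the following form.

\begin{itemize}
\item[(M)] If $\gamma$ is big and $x\in X$, some positive current in $\gamma$ has Lelong number at least $\vol(\gamma)^{1/n}$ at $x$.
\end{itemize}

We recall the argument. Suppose first that $\gamma$ is K\"ahler, and let $0<\la<\vol(\gamma)^{1/n}$. Put $g_\vep=\frac\la2\log(|z|^2+\vep^2)$ in a coordinate ball centred at $x$. Yau's theorem gives a K\"ahler form in $\gamma$ whose volume form dominates $(dd^cg_\vep)^n$ on this ball. By the comparison principle, its normalized potential is at most $g_\vep+C$ there, and we let $\vep\to0$. By (B1), a big class then reaches every $\la<\vol(\gamma)^{1/n}$ at a dense set of points. Compactness and the upper semicontinuity of Lelong numbers give (M).

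\begin{prop}\label{struct}
Let $\gamma$ be a big class whose positive currents have all Lelong numbers at most $1$. Suppose that $[D]+R\in\gamma$, where $D$ is an irreducible hypersurface and $R$ is a closed positive current. Then:

(a) $D$ is smooth, $R$ is an effective real divisor disjoint from $D$, and every positive current in $\gamma$ dominates $R$;

(b) $\{D\}$ is big, $X$ is projective, and all Lelong numbers of $R$ are less than $1$.
\end{prop}
\demo The hypersurface $D$ has multiplicity one at each of its points, so it is smooth. Moreover $R$ has Lelong number zero at these points.

For $0<\vep<1/2$, consider the big class $\gamma_\vep=(1-\vep)\{R\}+\vep\gamma$. If $S\in\gamma_\vep$ is positive, then $S+(1-\vep)[D]\in\gamma$. So the Lelong numbers of $S$ on $D$ are at most $\vep$, and (M) gives $\vol(\gamma_\vep)\le\vep^n$.

Write $\{R\}=Z+\{N\}$ as in (B2). Since $\gamma$ is big, monotonicity gives $\vol(Z+2\vep\{\beta\})=O(\vep^n)$. On the other hand, take $S\ge-\vep\beta$ in $Z$, smooth outside a set $Y$ of codimension at least $2$. The positive current $S+\vep\beta$ has no mass on $Y$, so
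$$\vol(Z+2\vep\{\beta\})\ge\int_{X\setminus Y}(S+2\vep\beta)^n\ge\vep^{n-1}\int_X(S+\vep\beta)\wedge\beta^{n-1}\ge\vep^{n-1}Z\cdot\{\beta\}^{n-1}.$$
As $Z$ is pseudoeffective, this forces $Z=0$. Thus $R=N$ is a divisor and is the only positive current in its class. It is disjoint from $D$ because its Lelong numbers vanish there.

Let $\w\in\gamma$ be smooth, write $[D]+R=\w+dd^c\vfi_0$, and let $\vfi$ be $\w$-psh. Choose a neighbourhood $U$ of the support of $R$ with $\overline U\cap D=\emptyset$. Choose $M$ with $\vfi<\vfi_0+M$ near $\partial U$. The function $\tilde\vfi$ equal to $\max(\vfi,\vfi_0+M)$ on $U$ and to $\vfi_0+M$ elsewhere is $\w$-psh. Then $\w+dd^c\tilde\vfi-[D]$ is a positive current in $\{R\}$, so it equals $R$. Hence $\tilde\vfi=\vfi_0+M$, that is, $\vfi\le\vfi_0+M$ on $U$. Siu's decomposition now gives $\w+dd^c\vfi\ge R$, which proves (a).

If $T\in\gamma$ and $T\ge c\beta$, then $T-R\ge c\beta$ by (a), because $R$ is singular with respect to volume. So $\{D\}$ is big. Then $X$ is K\"ahler and Moishezon, hence projective. By (M), $\{D\}$ contains a positive current with positive Lelong number at any given point. Adding it to $R$ shows that the Lelong numbers of $R$ are less than $1$. \fin

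\section{Lemniscates near a smooth hypersurface}

We begin with two lemmas in one variable, where $\Delta(a,r)$ denotes an open disc. The first is a variant of P\'olya's inequality.

\begin{lem}\label{polya}
Let $u\le0$ be subharmonic on $\D$. Suppose that its mean over $|w|=r<1$ is at least $-m$, where $m>0$. Then for $t>0$, the area of $\{|w|\le r,\ u<-t\}$ is at most $16\pi\exp(-2t\log(1/r)/m)$.
\end{lem}
\demo Let $E$ be a compact subset of this set, of area $\pi\rho^2>0$. Let $G(w)$ be the average of $\log d(w,\zeta)$ over $\zeta\in E$. Then $G$ is continuous, harmonic off $E$ and zero on $\partial\D$. It satisfies $G\ge\log\rho-\frac12-\log2\ge-\log(4/\rho)$. The maximum principle gives $u\le tG/\log(4/\rho)$. Taking means over $|w|=r$, we get $-m\le t\log r/\log(4/\rho)$. \fin

\begin{lem}\label{centre}
Let $v_j$ be subharmonic functions converging to $\log|w|$ in $L^1_{loc}$ of a disc centred at $0$, and let $\Delta$ be a smaller concentric disc. There are points $a_j\to0$ such that $\int_\Delta|w-a_j|^2e^{-3v_j}$ is bounded for large $j$.
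\end{lem}
\demo On $\Delta$ we have $v_j(w)=\int\log|w-\zeta|\,d\mu_j(\zeta)+O(1)$, where $\mu_j$ is the Riesz measure restricted to a slightly larger disc. We have $\mu_j\to\delta_0$, so its mass $m_j$ lies in $[4/5,6/5]$ for large $j$. Let $\overline\Delta(a_j,r_j)$ be a closed disc of smallest radius $r_j\ge0$ with mass at least $3/5$. Then $a_j\to0$.

Let $w_0\in\Delta$ and $s=|w_0-a_j|>0$. The disc $\Delta(w_0,s/2)$ has mass at most $3/5$. This follows from minimality if $s/2\le r_j$, and otherwise from the fact that it misses $\overline\Delta(a_j,r_j)$. On $\Delta\cap\Delta(w_0,s/4)$ we have
$$v_j(w)\ge m_j\log s+\int_{\Delta(w_0,s/2)}\log\frac{|w-\zeta|}{s}\,d\mu_j(\zeta)-C.$$
Since $9/5<2$, Jensen's inequality bounds the integral of $|w-a_j|^2e^{-3v_j}$ over this set by $Cs^{4-3m_j}\le Cs^{2/5}$. A bounded number of such discs covers each dyadic annulus about $a_j$, and we sum over the annuli. \fin

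The next proposition is the main step of the paper.

\begin{prop}\label{key}
Let $X$ be projective, with $n\ge2$, and let $D\subset X$ be a smooth connected hypersurface. Write $[D]=\w+dd^c\psi$ with $\w$ smooth and $\max\psi=0$. Let $\vfi_j\le0$ be $\w$-psh functions converging to $\psi$ in $L^1$, and let $t_j\to\infty$. Then, along a subsequence,
$$\Vol\{\vfi_j<-t_j\}=O(e^{-2t_j}).$$
\end{prop}
\demo We pass to subsequences finitely many times without changing notation. Put $E_j=\{\vfi_j<-t_j\}$. Call a sequence of sets $S_j$ \emph{negligible} if $\Vol(E_j\cap S_j)=O(e^{-2t_j})$. By (DK), compact subsets of $X\setminus D$ are negligible. We must show that each point of $D$ has a negligible neighbourhood.

Near a point of $D$ we use coordinates $(z,w)\in B\times\Delta\subset\C^{n-1}\times\C$ centred at that point, with $D=\{w=0\}$. After rescaling $w$ and shrinking the chart, $\log|w|=\psi+q$, where $q$ is a smooth potential of $\w$ and $|q|<1/2$. The psh functions $u_j=\vfi_j+q$ converge to $\log|w|$.

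We shall use the following observation three times.

\begin{itemize}
\item[($*$)] Let $g_j\to g$ in $L^1_{loc}$ be psh functions near $x\in D$. Suppose that $g$ depends only on $z$, or that $g=\log|\Phi|$ with $\Phi$ holomorphic and $\Phi|_D\not\equiv0$ near $x$. Then for each $\kappa>0$ there is a neighbourhood $U$ of $x$ such that $U\cap\{g_j\le-\kappa t_j\}$ is negligible.
\end{itemize}

Indeed, for small $c>0$, the integral of $e^{-cg(\cdot,w)}$ over a small ball is bounded uniformly for small $w$. This follows from (S) in the first case, and from Weierstrass preparation in a $z$ variable in the second. Take $c\kappa\le1$. Then $|w|^{c\kappa-2}e^{-cg}$ is integrable near $x$. By (DK), the functions $e^{-(2-c\kappa)u_j-cg_j}$ have bounded integrals near $x$. They are at least $e^{2t_j-1}$ on $E_j\cap\{g_j\le-\kappa t_j\}$, which proves ($*$).

\medskip
\noindent\emph{Step 1: two sections which are small on $E_j$.}
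Fix a sufficiently positive very ample hermitian line bundle $A$, and put $W=H^0(X,A)$. H\"ormander's estimate, with an additional weight $|\cdot-x|^{-2n-2}$ near $x$, gives the following. If $f$ is a holomorphic section of $A$ on a neighbourhood $U$ of any point $x$, there is $F\in W$ with the same $1$-jet at $x$ and
\begin{equation}\label{horm}
\int_X|F|^2e^{-3\vfi_j}\le C(x,U)\int_U|f|^2e^{-3\vfi_j}.
\end{equation}

Call $F\in W$ \emph{admissible} if $F=\lim F_j$ with $F_j\in W$ and $\int_X|F_j|^2e^{-3\vfi_j}$ bounded. Admissible sections form a vector space, which can only grow when we pass to a subsequence. By Fatou's lemma they vanish on $D$. If $x\notin D$, then (DK) and (\ref{horm}) produce, after extraction, an admissible section which does not vanish at $x$.

Now take a chart centred at some $x\in D$. By Fubini's theorem there are $z_j\to0$ with $u_j(z_j,\cdot)\to\log|w|$ in $L^1_{loc}$. Let $a_j$ be given by Lemma \ref{centre}. On a fixed smaller chart, the Ohsawa--Takegoshi theorem \cite{OT} extends $w-a_j$ from $\{z=z_j\}$ to a holomorphic function $f_j$ with $\int|f_j|^2e^{-3u_j}\le C$. A subsequence converges to a function $f$ with $f(0,w)=w$. By (\ref{horm}), we get an admissible section $F$ which vanishes to order exactly one along $D$.

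Choose a point outside $D$ on each other component of $\dv F$. A generic linear combination of the corresponding sections gives an admissible $G\ne0$ such that $D$ is the only common component of $\dv F$ and $\dv G$. (If there is no other component, take $G=F$.) Let $F_j\to F$ and $G_j\to G$ be as in the definition. By Chebyshev's inequality,
\begin{equation}\label{cheb}
\{|F_j|+|G_j|>e^{-t_j/2}\}\quad\text{is negligible.}
\end{equation}

\noindent\emph{Step 2: a hypersurface exponentially close to $E_j$.}
Let $P$ be the Chow form of $X$. It is a polynomial on $W^{n+1}$ which vanishes exactly when the $n+1$ sections have a common zero. The polynomial $P(F',G',\cdot)$ on $W^{n-1}$ vanishes identically if and only if $\dim\{F'=G'=0\}\ge n-1$. Put $P_j=P(F_j,G_j,\cdot)$, and fix a norm on the finite dimensional space containing these polynomials.

Suppose first that $\|P_j\|\ge e^{-t_j/4}$ along a subsequence. We may assume that $Q_j=P_j/\|P_j\|\to Q\ne0$. Consider the vector bundle
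$$\{(y,\xi)\in X\times W^{n-1}:\xi(y)=0\}\longrightarrow X .$$
Its restriction to $D$ is a connected manifold. It projects onto $W^{n-1}$, because $\dim D=n-1$. So $Q$ vanishes identically on no open subset of this manifold. Near any $x\in D$ we can therefore choose a holomorphic section $y\mapsto\xi_y$ of the bundle such that $Q(\xi_y)\not\equiv0$ on $D$.

Changing $F_j$ and $G_j$ by $O(|F_j(y)|+|G_j(y)|)$ makes them vanish at $y$, and then $P$ vanishes at the resulting tuple. Hence, outside the set (\ref{cheb}),
$$|Q_j(\xi_y)|\le Ce^{t_j/4}\bigl(|F_j(y)|+|G_j(y)|\bigr)\le Ce^{-t_j/4}.$$
By ($*$), $x$ has a negligible neighbourhood. The proposition is proved in this case.

We may thus assume $\|P_j\|<e^{-t_j/4}$. By \L ojasiewicz's inequality, there are $0<\delta<1/6$ and pairs $(F_j',G_j')$ within distance $e^{-3\delta t_j}$ of $(F_j,G_j)$ such that $P(F'_j,G'_j,\cdot)\equiv0$. So $\dv F_j'$ and $\dv G_j'$ have a common irreducible component $D_j$.

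Any weak limit of $[D_j]$ is dominated by both $[\dv F]$ and $[\dv G]$. It therefore equals $c[D]$ with $0\le c\le1$. Its Lelong number is at least $1$ at any limit of points of $D_j$, so $c=1$. Thus $[D_j]\to[D]$, and $D_j$ eventually lies in any given neighbourhood of $D$. Since their cohomology classes are integral, $\{D_j\}=\{D\}$ for large $j$.

Write $[D_j]=\w+dd^c\psi_j$ with $\max\psi_j=0$. Then $\psi_j\to\psi$ in $L^1$, and locally uniformly off $D$. In a chart, $\psi_j+q=\log|w_j|$ with $w_j$ holomorphic. After multiplication by unimodular constants, $w_j\to w$ locally uniformly.

The functions $F_j'/w_j$ are holomorphic, and $\log|F'_j/w_j|\to\log|F/w|$, where $F/w\not\equiv0$ on $D$. By ($*$) and (\ref{cheb}), near each point of $D$ and outside a negligible set we have $|F_j'/w_j|>e^{-\delta t_j}$ and $|F_j'|\le Ce^{-3\delta t_j}$. It remains to prove that
\begin{equation}\label{tube}
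\{|w_j|\le e^{-\delta t_j}\}\quad\text{is negligible near each point of }D.
\end{equation}

\noindent\emph{Step 3: the maximum principle on $X\setminus D_j$.}
The function $v_j=\vfi_j-\psi_j$ is psh on $X\setminus D_j$. For $s\ge1$, put
$$M_j(s)=\max\{v_j(y):\psi_j(y)\ge-s\}.$$
This is nondecreasing in $s$, and by the maximum principle it is attained on $\{\psi_j=-s\}$. Since $\vfi_j\le0$ and $v_j\to0$ in $L^1$, we have $-1\le M_j(s)\le s$ for large $j$.

We can choose $s_j\in[\delta t_j/4,\delta t_j]$ so that the numbers
$$\eta_j=M_j(s_j+4)-M_j(s_j)+1/j$$
satisfy one of the following conditions:
\begin{itemize}
\item[(a)] $\eta_j\to0$;
\item[(b)] $\eta_j$ is bounded, and $M_j(s_j)\ge\kappa t_j$ for some $\kappa>0$.
\end{itemize}
Indeed, we may assume that $M_j(\delta t_j/2)/t_j$ converges. If the limit is zero, the pigeonhole principle on $[\delta t_j/4,\delta t_j/2]$ gives (a). Otherwise, the pigeonhole principle on $[\delta t_j/2,\delta t_j]$ gives (b).

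Put $V_j=(v_j-M_j(s_j+4))/\eta_j$. Then $V_j\le0$ on $\{\psi_j\ge-s_j-4\}$, and $V_j(y_j)\ge-1$ at some point $y_j$ with $\psi_j(y_j)=-s_j$. We may assume that $y_j$ converges to a point of $D$.

After shrinking a chart, $(z,w_j)$ is a coordinate system for large $j$. Its Jacobian tends to $1$, and its range contains a fixed product $B\times\Delta(0,r_0)$ with $r_0<1$. Take finitely many such charts for which the sets $\frac12B\times\{0\}$ cover $D$. In each of them put $\zeta=e^{s_j}w_j$. Since $\log|\zeta|=\psi_j+s_j+q$, the function $V_j(z,\zeta)$ is psh and nonpositive on the fixed domain
$$\Omega=B\times\{e^{-3}<|\zeta|<e^3\}.$$
After extraction, in each chart $V_j$ either converges in $L^1_{loc}(\Omega)$ or tends to $-\infty$ locally uniformly.

The second alternative never occurs. If it occurs in one chart, then $V_j\to-\infty$ uniformly on the part of $\{|\psi_j+s_j|\le1\}$ near any point of $B\times\{0\}$. In any other chart containing that point, this set contains a fixed open subset of $\Omega$. So the same alternative occurs there too. Since $D$ is connected, it then occurs in every chart. This contradicts $V_j(y_j)\ge-1$.

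Let $g_j(z)\le0$ be the mean of $V_j(z,\cdot)$ over $|\zeta|=1$. For $B'\Subset B$, the mean of $V_j$ over $B'\times\{|\zeta|=e^x\}$ is a nonpositive convex function of $x$. These functions are bounded in $L^1_{loc}(-3,3)$, hence bounded at $x=0$. We may therefore assume that the psh functions $g_j$ converge in $L^1_{loc}(B)$. By (S) and (DK), there is $c>0$ with
\begin{equation}\label{exp}
\int_{\frac12B}e^{-cg_j}\le C .
\end{equation}

\noindent\emph{Step 4: slicing.}
We have $u_j=v_j+\log|w_j|$. So the mean of $u_j(z,\cdot)$ over the circle $|w_j|=e^{-s_j}$ equals $-s_j+M_j(s_j+4)+\eta_jg_j(z)$. Put
$$b_j(z)=\max\bigl(0,\,-M_j(s_j+4)-\eta_jg_j(z)\bigr).$$
Apply Lemma \ref{polya} to $u_j(z,\cdot)-1/2$ on the disc $|w_j|<r_0$. The slice of $E_j\cap\{|w_j|\le e^{-s_j}\}$ over $z$ has area at most
\begin{equation}\label{slice}
16\pi\exp\Bigl(-2t_j\,\frac{s_j+\log r_0}{s_j+1+b_j(z)}\Bigr)\le Ce^{-2t_j}e^{8b_j(z)/\delta}.
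\end{equation}
Here we used that the fraction is at least $1-(1+b_j-\log r_0)/s_j$, and that $t_j/s_j\le4/\delta$.

In case (a), $b_j\le1+\eta_j|g_j|$ with $\eta_j\to0$. By (\ref{exp}), the integral of (\ref{slice}) over $\frac12B$ is $O(e^{-2t_j})$.

In case (b), there is $\kappa'>0$ such that $b_j(z)=0$ unless $g_j(z)\le-\kappa't_j$. The slices with $b_j=0$ contribute $O(e^{-2t_j})$. The remaining ones are negligible by ($*$).

Since $s_j\le\delta t_j$, this proves (\ref{tube}) in both cases. \fin

\section{The minimum principle for quasi-plurisubharmonic functions}

Let $\w$ be of one of the following two kinds:
\begin{itemize}
\item a closed positive $(1,1)$-current with bounded local potentials and $\int_X\w^n>0$, as in \cite{Z};
\item a smooth closed real $(1,1)$-form whose class is big.
\end{itemize}
Let $\mc P_0$ be the set of $\w$-psh functions with supremum $0$. Let $\vt(X,\w)$ be the largest Lelong number of such a function. It is finite by compactness and positive by (M). The capacity of \cite{GZ} is given by
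$$\log T_\w(K)=\inf\{\sup_K\vfi:\vfi\in\mc P_0\}.$$
Theorem 7.2 of \cite{Z} states that $h^p(K)\le(C/\al)T_\w(K)^{\al\theta}$ for $\theta$ below a critical value $\theta(X,\w)$. The value supplied by Theorem 7.1 there is $\theta(X,\w)=1/\vt(X,\w)$. The final Problem of \cite{Z} asks whether this value itself is allowed.

\begin{thm}\label{main}
Let $\vt=\vt(X,\w)$. There is $C=C(X,\beta,\w)$ such that for all $0<\al\le2$, $t\ge0$, $\vfi\in\mc P_0$ and Borel sets $K\subset X$,
\begin{equation}\label{end}
h^{2n-2+\al}(\{\vfi<-t\})\le Ce^{-\al t/\vt},\qquad h^{2n-2+\al}(K)\le C\,T_\w(K)^{\al/\vt}.
\end{equation}
Moreover, exactly one of the following holds.

(i) Some positive current in $\{\w\}$ dominates $\vt[D]$ for an irreducible hypersurface $D$. Then for every $\al$, both estimates are optimal up to the constant $C$.

(ii) The estimates (\ref{end}) remain true with $\vt$ replaced by a smaller constant.

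If $\w$ is positive with bounded potentials, (i) holds if and only if $X$ is projective and $\{\w\}=\vt\{D\}$ for a smooth connected hypersurface $D$ with $D^n=1$.
\end{thm}
\demo A current of the first kind has big class by \cite{Bo1}. It differs from a smooth form by $dd^c$ of a bounded function, which affects only the constants. So we may assume that $\w$ is smooth and, after scaling, that $\vt=1$. The second estimate follows from the first, since for $t<-\log T_\w(K)$ the set $K$ lies in some $\{\vfi<-t\}$ with $\vfi\in\mc P_0$.

If $n=1$, the measures $\w+dd^c\vfi$ have total mass $\vt=1$. Their local potentials then satisfy $u_\rho\ge\log\rho-C$ by (\ref{jensen}), and Lemma \ref{excl} with $a=1/\al$ gives (\ref{end}).

Let $n\ge2$. By Lemma \ref{transfer}, applied in finitely many charts, it suffices to prove that $\Vol\{\vfi<-t\}\le Ce^{-2t}$ on $\mc P_0$. Suppose not. Then there are $\vfi_j\in\mc P_0$ and $t_j\to\infty$ with
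\begin{equation}\label{contra}
e^{2t_j}\Vol\{\vfi_j<-t_j\}\to\infty,
\end{equation}
and we may assume that $\vfi_j\to\vfi$ in $L^1$. By (DK), $e^{-2\vfi}$ is not integrable. By (S) and Siu's theorems, $\w+dd^c\vfi=[D]+R$ with $D$ an irreducible hypersurface and $R\ge0$. So Proposition \ref{struct} applies.

Write $R=\w_R+dd^c\chi$ with $\w_R$ smooth. Then $\chi$ is smooth near $D$. Since $\w+dd^c\vfi_j\ge R$, the functions $\vfi_j-\chi$ extend to $(\w-\w_R)$-psh functions. They converge to a potential of $[D]$, and their maxima converge too. After subtracting these maxima, we apply Proposition \ref{key}. Along a subsequence, the part of $\{\vfi_j<-t_j\}$ in a fixed neighbourhood of $D$ has volume $O(e^{-2t_j})$.

Outside that neighbourhood, the Lelong numbers of $\vfi$ are less than $1$. There (S) and (DK) give the same bound. This contradicts (\ref{contra}) and proves (\ref{end}).

If there is no hypersurface as in (i), then (ii) follows from Siu's theorems and Corollary \ref{noncrit}. If there is one, let $\vfi\in\mc P_0$ be the corresponding potential. Then $K=\{\vfi<-t\}$ contains a tube of radius $ce^{-t}$ about $D$. By (\ref{lower}), $h^p(K)\ge ce^{-\al t}$, while $T_\w(K)\le e^{-t}$. So both estimates are optimal and (ii) fails.

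Finally, suppose that (i) holds and that the class contains a positive current with bounded potentials. This current dominates the divisor $R$ of Proposition \ref{struct}, so $R=0$. The integer $D^n=\vol\{\w\}$ is positive, and it is at most $1$ by (M). The converse is clear. \fin

\noindent{\bf Remarks:} 1) Case (i) occurs on curves and on $\mathbb P^n$. In particular, one may take $\nu=1$ in the minimum principle for the Lelong class \cite[Theorem 6.2]{Z}.

2) Case (i) also occurs on the symmetric power $\Sigma^{(n)}$ of any compact Riemann surface, with the ample divisor $D=x_0+\Sigma^{(n-1)}$, for which $D^n=1$. Indeed, through a point $x=x_1+\dots+x_n$ passes the flag of smooth subvarieties $x_1+\dots+x_k+\Sigma^{(n-k)}$. Each of them represents the class of $D$ in the preceding one. Hence $D\cdot\Gamma\ge\operatorname{mult}_x\Gamma$ for every curve $\Gamma$, and $D-E$ is nef on the blow-up at $x$, where $E$ is the exceptional divisor. A Lelong number $\nu$ at $x$ therefore satisfies $1-\nu=(D-\nu E)\cdot(D-E)^{n-1}\ge0$.

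3) By Lemma \ref{transfer}, the infimum of the constants that can replace $\vt$ in (\ref{end}), for all $\al$ at once, is $1/c$. Here $c$ is Tian's invariant, the supremum of the $c'$ such that $\int e^{-2c'\vfi}$ is bounded on $\mc P_0$. This infimum is attained in case (i), but it need not be in case (ii). On $\mathbb P^1\times\mathbb P^1$ with the class of bidegree $(1,1)$ one has $c=1$, while the lemniscates of $\log|z_1z_2|$ in the bidisc have volume comparable to $te^{-2t}$.

4) The constant in Theorem \ref{main} comes from a compactness argument, and we have no effective bound for it.

\begin{thebibliography}{99}
\bibitem{BJZ} S. Benelkourchi, B. Jennane, A. Zeriahi, Polya's inequalities, global uniform integrability and the size of plurisubharmonic lemniscates, Ark. Mat. 43 (2005).
\bibitem{Be} B. Berndtsson, The openness conjecture and complex Brunn--Minkowski inequalities, arXiv:1405.0989.
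\bibitem{Bo1} S. Boucksom, On the volume of a line bundle, Internat. J. Math. 13 (2002).
\bibitem{Bo2} S. Boucksom, Divisorial Zariski decompositions on compact complex manifolds, Ann. Sci. \'Ecole Norm. Sup. 37 (2004).
\bibitem{Br} A. Brudnyi, Local inequalities for plurisubharmonic functions, Ann. of Math. 149 (1999).
\bibitem{BB} A. Brudnyi, Yu. Brudnyi, Remez type inequalities and Morrey--Campanato spaces on Ahlfors regular sets, arXiv:math/0609623.
\bibitem{Co} D. Coman, The pluricomplex Green function with two poles of the unit ball of $\C^n$, Pacific J. Math. 194 (2000).
\bibitem{De93} J.-P. Demailly, A numerical criterion for very ample line bundles, J. Differential Geom. 37 (1993).
\bibitem{De} J.-P. Demailly, Analytic methods in algebraic geometry, International Press, 2012.
\bibitem{DK} J.-P. Demailly, J. Koll\'ar, Semi-continuity of complex singularity exponents and K\"ahler--Einstein metrics on Fano orbifolds, Ann. Sci. \'Ecole Norm. Sup. 34 (2001).
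\bibitem{DWZ} J. Deng, X.-J. Wang, B. Zhou, Moser--Trudinger inequalities and the complex Monge--Amp\`ere mean field equation, arXiv:2611.22876.
\bibitem{GZh} Q. Guan, X. Zhou, Characterization of multiplier ideal sheaves with weights of Lelong number one, Adv. Math. 285 (2015); arXiv:1411.6737.
\bibitem{GZ} V. Guedj, A. Zeriahi, Intrinsic capacities on compact K\"ahler manifolds, J. Geom. Anal. 15 (2005).
\bibitem{OT} T. Ohsawa, K. Takegoshi, On the extension of $L^2$ holomorphic functions, Math. Z. 195 (1987).
\bibitem{S} H. Skoda, Sous-ensembles analytiques d'ordre fini ou infini dans $\C^n$, Bull. Soc. Math. France 100 (1972).
\bibitem{Z} A. Zeriahi, A minimum principle for plurisubharmonic functions, Indiana Univ. Math. J. 56 (2007). Statement numbers refer to arXiv:math/0701098.
\end{thebibliography}
\end{document}
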